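\documentclass[leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{lemma*}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Cusp}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pol}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-generic cuspidal edges]{Isometric deformations and rigidity of non-generic cuspidal edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

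\begin{document}
\maketitle

\begin{abstract}
Apart from special examples, the known isometric deformations of real analytic cuspidal edges in $\R^3$ require the limiting normal curvature $\kappa_\nu$ to be non-zero. We treat points where it vanishes. At a simple zero of $\kappa_\nu$, a cuspidal edge has an infinite-dimensional family of isometric deformations unless its invariants satisfy one explicit polynomial equation. The same holds if $\kappa_\nu\equiv0$, unless the singular curvature and the cusp-directional torsion both vanish. Some hypothesis is needed: the germ $(u,v^2+u^4,v^3+u^6)$ is determined up to congruence by its first fundamental form. We also find the possible edges when the Gaussian curvature is bounded, and give a criterion for a Kossowski metric to be induced by a cuspidal edge at a parabolic point.
\end{abstract}

\section*{Introduction}

Let $\Cusp$ be the set of real analytic map germs $f:(\R^2,o)\to\R^3$ which have a \emph{cuspidal edge} at the origin $o$, that is, which are right-left equivalent to $(u,v^2,v^3)$. The image of the singular curve of $f$ is a regular space curve, called the \emph{edge}. We parametrize it by the arclength $u$ measured from $f(o)$. Let $e_1$ be its unit tangent, $e_2$ the unit vector normal to $e_1$ along which the two sheets leave the edge, and $\nu:=e_1\times e_2$. Then
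\[
 \kappa_s=e_1'\cdot e_2,\qquad \kappa_\nu=e_1'\cdot\nu,\qquad \kappa_t=e_2'\cdot\nu
\]
are the \emph{singular curvature}, the \emph{limiting normal curvature} \cite{SUY} and the \emph{cusp-directional torsion} \cite{MS}. A fourth invariant, the \emph{cuspidal curvature} $\kappa_c$, never vanishes. The first fundamental form determines $\kappa_s$ and, up to sign, $\kappa_\Pi:=\kappa_\nu\kappa_c$. The Gaussian curvature $K$ is bounded if and only if $\kappa_\nu\equiv0$ (cf.\ \cite{SUY,MSUY}). The germ $f$ is called \emph{generic} if $\kappa_\nu(0)\ne0$. Naokawa, Umehara and Yamada proved the following:

\begin{fact}[{\cite[Theorem A]{NUY}}]\label{fact:NUY}
Let $f\in\Cusp$ be generic, and let $\sigma(u)$ be a real analytic unit speed curve whose curvature is greater than $|\kappa_s(u)|$. Then $\sigma$ is the edge of at least one and at most two germs in $\Cusp$ having the first fundamental form of $f$.
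\end{fact}

In particular, generic cuspidal edges can be deformed isometrically. This refines Kossowski's realization theorem \cite{K}, and it has been extended to swallowtails, cuspidal cross caps and other frontals \cite{HNUY,HS,HNSUY}. These results rest on the Cauchy--Kovalevskaya theorem and assume $\kappa_\nu(0)\neq0$. At a zero of $\kappa_\nu$ the singular curve is characteristic, and that method fails. Such points cannot be avoided, since a simple zero of $\kappa_\nu$ survives small perturbations of $f$. To our knowledge, deformations at non-generic points have been known only for special surfaces, such as the ruled ones in \cite{MSUY}.

Two germs are \emph{isometric} if their first fundamental forms agree after a change of coordinates. They are \emph{congruent} if they differ by a change of coordinates and an isometry of $\R^3$. We call $f\in\Cusp$ \emph{rigid} if every $g\in\Cusp$ isometric to $f$ is congruent to $f$. We call $f$ \emph{flexible} if, for each $m\ge1$, it is a member of a real analytic $m$-parameter family in $\Cusp$ such that
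\begin{itemize}
\item all members have the same first fundamental form,
\item each congruence class contains only finitely many members, and
\item the value $\kappa_c(0)$ is not constant in the family.
\end{itemize}
A simple zero of $\kappa_\nu$ is called \emph{exceptional} if, at that point,
\begin{equation}\label{eq:exc}
\begin{gathered}
 16\,\kappa_\nu'\kappa_t^3=\kappa_s(8\kappa_t^2+\kappa_s\kappa_c^2)(4\kappa_t^2+\kappa_s\kappa_c^2),\\
 \kappa_s(8\kappa_t^2+\kappa_s\kappa_c^2)\ge0 .
\end{gathered}
\end{equation}
Our main result is the following:

\begin{introthm}\label{thm:A}
A non-generic germ $f\in\Cusp$ is flexible in each of the following cases:
\begin{enumerate}
\item $\kappa_\nu'(0)\ne0$, and this zero of $\kappa_\nu$ is not exceptional;
\item $\kappa_\nu\equiv0$, and $(\kappa_s(0),\kappa_t(0))\ne(0,0)$.
\end{enumerate}
\end{introthm}

In the space of values of $(\kappa_\nu,\kappa_\nu',\kappa_s,\kappa_t,\kappa_c)$, Fact~\ref{fact:NUY} omits a hypersurface. Together with case (1), it omits only a set of codimension two. So a cuspidal edge in general position can be deformed isometrically near \emph{every} point of its edge. One might hope that no hypothesis at all is needed, but this is false:

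\begin{introthm}\label{thm:B}
Suppose that $f\in\Cusp$ satisfies
\[
 \kappa_\nu=a_0u^4+O(u^5),\qquad \kappa_s=s_0u^2+O(u^3),\qquad \kappa_t=O(u^2),
\]
where $a_0\ne0$ and $s_0>0$. Then $f$ is rigid. In particular, the cuspidal edge $(u,\,v^2+u^4,\,v^3+u^6)$ is rigid.
\end{introthm}

This is an analogue of Efimov's locally unbendable surfaces with a flat point \cite{E}. As in that work and in Hopf--Schilt \cite{HoS}, the proof examines the lowest order terms of a difference of two realizations.

If $\kappa_\nu(0)=0$, then $K$ has a limit $K_*$ along the regular curves passing through $o$ in the null direction. It equals $K(o)$ when $K$ is bounded. The counterpart of Fact~\ref{fact:NUY} is as follows:

\begin{introthm}\label{thm:C}
Let $f\in\Cusp$ be non-generic with $\kappa_s(0)\ne0$. Let $\sigma(u)$ be a real analytic unit speed curve with curvature $\tilde\kappa>0$ and torsion $\tau$. Let $n_\sigma$ be the number of germs in $\Cusp$ which have the first fundamental form of $f$ and the edge $\sigma$.
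\begin{enumerate}
\item Suppose that $\kappa_\nu\equiv0$. Then $n_\sigma=2$ if
\[
 \tilde\kappa\equiv|\kappa_s|\quad\text{and}\quad\kappa_s(0)\bigl(K_*+\tau(0)^2\bigr)<0,
\]
and $n_\sigma=0$ otherwise.
\item If $\kappa_\nu'(0)\ne0$ and $\tau(0)\ne0$, then $n_\sigma\le1$.
\end{enumerate}
\end{introthm}

Thus, in case (1), $f$ is isometric to a cuspidal edge with planar edge exactly when $\kappa_s(0)K_*<0$. In case (2), a germ whose edge has non-zero torsion has no isomer in the sense of \cite[Corollary D]{NUY}. In Section~\ref{sec:realize}, we give the corresponding extension of Kossowski's theorem to parabolic points.

The main difficulty is Theorem~\ref{thm:A} (1). The principal part of the linearized equation vanishes at $o$, and three complex characteristic lines pass through $o$. Data can be prescribed on such a line if it satisfies a Poincar\'e condition of the kind used by Chen and Tahara \cite{CT}. However, it may happen that only the non-real lines satisfy this condition, and these give complex solutions. In the appendix, we move the data to a real line by changing the norm.

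We do not decide flexibility at exceptional zeros, or at zeros of finite order at least two other than those in Theorem~\ref{thm:B}. The case $\kappa_\nu\equiv0$, $\kappa_s(0)=\kappa_t(0)=0$ is also left open.

\section{Preliminaries}

All functions and maps are real analytic germs unless otherwise stated. A Kossowski metric at an $A_2$ point, and in particular the first fundamental form of a cuspidal edge, can be written in suitable coordinates as
\begin{equation}\label{eq:kos}
 ds^2=E\,du^2+v^2G_0\,dv^2\qquad(E=1+O(v^2),\ G_0>0)
\end{equation}
(cf.\ \cite{HHNSUY} and \cite[Section 3]{NUY}). We use no other property of these metrics.

\begin{lemma}\label{lem:normal}
There are coordinates centered at $o$, unique up to the signs of $u$ and $v$, in which
\[
 ds^2=\rho^2du^2+v^2dv^2,\qquad \rho=1+O(v^2).
\]
\end{lemma}

\begin{proof}
Starting from \eqref{eq:kos}, we solve successively
\[
 w_v=v\sqrt{G_0(1-w_u^2/E)},\qquad \tilde u_v=-\frac{v^2G_0w_u}{Ew_v}\,\tilde u_u
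\]
with $w(u,0)=0$ and $\tilde u(u,0)=u$, by the Cauchy--Kovalevskaya theorem. Then $w=v^2w_0/2$ with $w_0>0$. Moreover, $|dw|=1$, $d\tilde u\perp dw$ and $|d\tilde u|^2=1+O(v^2)$. So $(\tilde u,v\sqrt{w_0})$ is the desired coordinate system. In any such system, $v^2/2$ is the distance from the singular curve, the $v$-curves are orthogonal to its level curves, and $u$ is the arclength along the singular curve. This gives the uniqueness.
\end{proof}

We use these coordinates from now on, and set
\[
 \beta:=\rho_v/v,\qquad k:=-\beta_v,\qquad b:=\beta(o).
\]
Then $K=k/(\rho v)$. If $k(o)=0$, it follows that $K_*=k_v(o)$.

Let $f$ be a map inducing $ds^2$. Since $|f_v|^2=v^2$, we can write $f_u=\rho e_1$ and $f_v=ve_2$, where $e_1,e_2$ are orthonormal. Set $\nu:=e_1\times e_2$. The identity $f_{uv}=f_{vu}$ shows that
\begin{equation}\label{eq:frame}
\begin{aligned}
 (e_1)_u&=-\beta e_2+A\nu,\quad& (e_1)_v&=(vC/\rho)\,\nu,\\
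 (e_2)_u&=\beta e_1+C\nu,& (e_2)_v&=D\nu
\end{aligned}
\end{equation}
for some functions $A,C,D$. Along the $u$-axis, the signed area density $\rho v$ has non-zero differential, and the null direction $\partial_v$ is transversal. In this situation $f$ is a cuspidal edge if and only if $\nu_v(o)\ne0$ (cf.\ \cite[Proposition 1.3]{KRSUY}), that is, $D(o)\ne0$. The integrability conditions of \eqref{eq:frame} are then
\begin{equation}\label{eq:GC}
\begin{gathered}
 C_v-D_u+\frac{\beta vC}{\rho}=0,\qquad
 A_v-\Bigl(\frac{vC}{\rho}\Bigr)_u-\beta D=0,\\
 \text{where}\quad A=\frac{k+vC^2/\rho}{D}.
\end{gathered}
\end{equation}
As in \cite{K,HNUY}, we work with these Gauss--Codazzi equations. Their solutions $(C,D)$ with $D(o)\ne0$ correspond bijectively to the germs in $\Cusp$ inducing $ds^2$, up to orientation preserving isometries of $\R^3$. A reflection changes $(C,D)$ into $(-C,-D)$. Along the $u$-axis, we have
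\[
 \kappa_s=-\beta,\quad \kappa_\nu=A,\quad \kappa_t=C,\quad
 \kappa_c=\det(f_u,f_{vv},f_{vvv})=2D,\quad \kappa_\Pi=2k .
\]

Suppose that $k(o)=0$, and set $(C_0,D_0):=(C(o),D(o))$. Evaluating the second equation of \eqref{eq:GC} at $o$, we get
\begin{equation}\label{eq:conic}
 K_*=bD_0^2-C_0^2=-\kappa_t(0)^2-\tfrac14\kappa_s(0)\kappa_c(0)^2 .
\end{equation}
We set
\begin{equation}\label{eq:ac}
 a:=k_u(o)/D_0^2,\qquad c:=C_0/D_0 .
\end{equation}
Then $a=2\kappa_\nu'/\kappa_c$, $b=-\kappa_s$ and $c=2\kappa_t/\kappa_c$ at $o$, and \eqref{eq:exc} becomes
\begin{equation}\label{eq:E}
 ac^3=b(b-2c^2)(c^2-b),\qquad b(b-2c^2)\ge0 .
\end{equation}
The linearization of \eqref{eq:GC} will lead to the operator
\[
 P\phi:=au\,\phi_{vv}+q(\partial_u,\partial_v)(v\phi),\qquad
 q(\xi,\eta):=\xi^2-2c\xi\eta+b\eta^2 .
\]
We write $q(r):=q(r,1)$ and $Q(r):=rq(r)-a$. If $a\ne0$, then $q$ and $Q$ are coprime and $Q(0)\neq0$. For a simple root $r_i$ of $Q$, we set $\mu_i:=q(r_i)/Q'(r_i)$, which is then non-zero.

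\begin{lemma}\label{lem:alg}
Suppose that $a\ne0$ and that $Q$ has three simple roots. Then $\mu_1+\mu_2+\mu_3=1$. If all $\mu_i$ are real and positive, then \eqref{eq:E} holds.
\end{lemma}

\begin{proof}
We have $\sum\mu_i/(r-r_i)=q/Q=1/r+O(r^{-4})$ at infinity. Hence $\sum\mu_i=1$ and $\sum\mu_ir_i=\sum\mu_ir_i^2=0$. If all $\mu_i$ are positive, the roots cannot all be real. So we may assume that $r_1$ is real, $r_3=\bar r_2$ and $\mu_2=\mu_3$. With $m:=\mu_1/(2\mu_2)>0$, we get $\Re r_2=-mr_1$ and $\Re r_2^2=-mr_1^2$, so that $|r_2|^2=m(2m+1)r_1^2$. Thus
\[
 2c=(1-2m)r_1,\qquad b=m(2m-1)r_1^2,\qquad a=m(2m+1)r_1^3 .
\]
Then $b-2c^2=(2m-1)r_1^2/2$ and $c^2-b=(1-4m^2)r_1^2/4$, which give \eqref{eq:E}.
\end{proof}

Let $\Pol_n$ be the space of real homogeneous polynomials of degree $n$ in $(u,v)$. A \emph{weight} is a Lipschitz function $N$ on $\C^2$ which is positive outside the origin and satisfies $N(sx)=|s|N(x)$ for $s\in\C$. For a real or complex homogeneous polynomial $\phi$ of degree $n$, we set
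\[
 \|\phi\|=\|\phi\|_N:=\max_{N(x)=1}|\phi(x)| .
\]
We write $\lesssim$ for an inequality up to a constant independent of the degree. Then
\begin{equation}\label{eq:bern}
 \|\phi\psi\|\le\|\phi\|\|\psi\|,\qquad
 \|\phi_u\|+\|\phi_v\|\lesssim n\|\phi\|,\qquad
 \|\phi\|\lesssim(n+1)\|v\phi\| .
\end{equation}
Indeed, $N^n$ stays bounded within distance $2/(n+1)$ of the set $\{N=1\}$. So the second inequality is Cauchy's estimate. The third is clear where $|v|\ge1/(n+1)$. Elsewhere it follows from the maximum principle on a disc of radius $2/(n+1)$ in the $v$-direction.

\begin{proposition}\label{prop:G}
In each of the following cases, there are a weight $N$ and linear maps $\G:\Pol_n\to\Pol_{n+1}$ $(n\ge0)$ such that $P\G R=R$ and the stated estimate holds.
\begin{enumerate}
\item If $a\ne0$ and \eqref{eq:E} fails, then $\|\G R\|\lesssim(n+1)^{-2}\|R\|$.
\item If $a=0$ and $(b,c)\ne(0,0)$, then $\|v\,\G R\|\lesssim(n+1)^{-2}\|R\|$. If moreover $b\ne0$, then $\G R$ vanishes on the $u$-axis.
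\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $N$ and $x_0\in\R^2\setminus\{o\}$ as in the lemma in the appendix. For large $n$, the map $P$ is injective on $\{\phi\in\Pol_{n+1}\,;\,\phi(x_0)=0\}$. This space has the same dimension as $\Pol_n$, so the restriction has an inverse, and the inverse satisfies the estimate.

It remains to show that $P:\Pol_{n+1}\to\Pol_n$ is onto for the finitely many other $n$. With respect to the pairing $\langle\psi,\phi\rangle:=\psi(\partial_u,\partial_v)\phi$, the adjoint of $P$ is $\psi\mapsto a\eta^2\psi_\xi+(q\psi)_\eta$. Suppose that it annihilates some $\psi(\xi,\eta)\ne0$ of degree $n$. Then $\psi\,(q\,d\xi-a\eta^2d\eta)=dH$ for a homogeneous polynomial $H$ of degree $n+3$. Euler's identity gives $(n+3)H=\psi\,(\xi q-a\eta^3)$. Setting $(\xi,\eta)=(r,1)$, we get $H'/H=(n+3)q/Q$. So $Q$ has simple roots and all $\mu_i$ are positive, contrary to Lemma~\ref{lem:alg}.

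(2) We solve $q(\partial_u,\partial_v)z=R$ with $z$ divisible by $v$, and set $\G R:=z/v$.

If $b\ne0$, write $q=b(\eta-\omega_1\xi)(\eta-\omega_2\xi)$ with $\omega_j\in\C$. Set $N:=|u|+M|v|$, where $M:=1+\max|\omega_j|$. The solution of $y_v-\omega_jy_u=R$, $y(u,0)=0$ is
\[
 y=v\int_0^1R\bigl(u+(1-s)\omega_jv,\,sv\bigr)\,ds .
\]
The weight at the point of evaluation is at most $N(u,v)-(1-s)|v|$, so $\|y\|\le\|R\|/(n+1)$. Applying this twice, we get the estimate for the solution $z$ with $z=z_v=0$ on the $u$-axis. By uniqueness, $z$ is real.

If $b=0$, use the coordinates $x:=2cu+v$ and $v$. The operator becomes $-4c^2\partial_x\partial_v$, and we set $N:=|x|+|v|$. Then
\[
 z=-\frac{xv}{4c^2}\int_0^1\!\!\int_0^1R(sx,s'v)\,ds\,ds'
\]
is a solution, and $4c^2\|z\|\le\|R\|/((n+1)(n+2))$.
\end{proof}

\section{Proof of the main results}

We first prove an assertion which does not presuppose a realization of the metric.

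\begin{proposition}\label{prop:main}
Let $ds^2$ be as in Lemma~\ref{lem:normal}, with $k(o)=0$. Let $C_0$ and $D_0\ne0$ be real numbers satisfying $K_*=bD_0^2-C_0^2$, and define $a,c$ by \eqref{eq:ac}. Suppose that either
\begin{enumerate}
\item $a\ne0$ and \eqref{eq:E} fails, or
\item $k(u,0)\equiv0$ and $(b,c)\ne(0,0)$.
\end{enumerate}
Then $ds^2$ is induced by a flexible cuspidal edge. Moreover, every cuspidal edge inducing $ds^2$ with $(C(o),D(o))=(C_0,D_0)$ is flexible.
\end{proposition}

\begin{proof}
Take the weight given by Proposition~\ref{prop:G}. For $j=0,1$, let $\A^j$ be the space of series $g=\sum g_n$ $(g_n\in\Pol_n)$ with
\[
 \sum(n+1)^j\|g_n\|<\infty .
\]
These are Banach algebras of holomorphic functions on $\{N<1\}$. By \eqref{eq:bern}, the maps $\partial_u,\partial_v:\A^1\to\A^0$ are bounded.

For $j=0,1$, let $\B^j$ be the Banach space of series $g$ with $vg\in\A^j$. By \eqref{eq:bern}, we have continuous inclusions $\A^1\subset\B^1\subset\A^0$. Multiplication is bounded on $\B^1$, because
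\[
 (n+m+2)\|vg_nh_m\|\le(n+2)\|vg_n\|\|h_m\|+m\|g_n\|\|vh_m\| .
\]
We set
\begin{alignat*}{3}
 \mathcal E&:=\A^1\times\A^1,\quad&\mathcal E'&:=\A^0\times\A^0\quad&&\text{in case (1)},\\
 \mathcal E&:=\B^1\times\B^1,&\mathcal E'&:=\B^0\times\A^0&&\text{in case (2)}.
\end{alignat*}

For a germ $g$, write $g^\epsilon(u,v):=g(\epsilon u,\epsilon v)$. For small $\epsilon$, this is an element of $\A^1$ depending analytically on $\epsilon$. So is $k^\epsilon/\epsilon$, since $k(o)=0$. Define $\F=(\F^1,\F^2)$ by
\begin{align*}
 \F^1(\epsilon,C,D)&:=C_v-D_u+\epsilon^2\beta^\epsilon vC/\rho^\epsilon,\\
 \F^2(\epsilon,C,D)&:=\Bigl(\frac{k^\epsilon/\epsilon+vC^2/\rho^\epsilon}{D}\Bigr)_v
   -\Bigl(\frac{vC}{\rho^\epsilon}\Bigr)_u-\beta^\epsilon D .
\end{align*}
For $\epsilon\ne0$, a pair $(C,D)$ solves \eqref{eq:GC} if and only if $\F(\epsilon,C^\epsilon,D^\epsilon)=0$.

The map $\F$ is analytic from a neighborhood of $(0,C_0,D_0)$ in $\R\times\mathcal E$ to $\mathcal E'$. This is clear in case (1). In case (2), $k$ is divisible by $v$, so both terms differentiated in $\F^2$ lie in $v\B^1\subset\A^1$. Also, $v(C_v-D_u)=(vC)_v-C-(vD)_u$ lies in $\A^0$.

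We have $\F(0,C_0,D_0)=0$. The derivative $L=(L^1,L^2)$ with respect to $(C,D)$ at this point is
\[
 L(X,Y)=\Bigl(X_v-Y_u,\ \bigl(2cvX-(au+bv)Y\bigr)_v-vX_u-bY\Bigr).
\]
It maps $\Pol_n\times\Pol_n$ to $\Pol_{n-1}\times\Pol_n$, and
\[
 L(\phi_u,\phi_v)=(0,-P\phi).
\]
Given $(R^1,R^2)\in\Pol_{n-1}\times\Pol_n$, we set
\begin{equation}\label{eq:inv}
\begin{gathered}
 (X_1,Y_1):=\frac{(vR^1,-uR^1)}{n+1},\qquad
 \phi:=\G\bigl(L^2(X_1,Y_1)-R^2\bigr),\\
 (X,Y):=(X_1+\phi_u,\,Y_1+\phi_v).
\end{gathered}
\end{equation}
Euler's identity gives $L^1(X_1,Y_1)=R^1$, and hence $L(X,Y)=(R^1,R^2)$. By \eqref{eq:bern} and Proposition~\ref{prop:G}, the formulas \eqref{eq:inv} define a bounded right inverse $\mathcal E'\to\mathcal E$ of $L$. In case (2), we use here $v\phi_u=(v\phi)_u$ and $v\phi_v=(v\phi)_v-\phi$.

Let $\mathcal E_1$ be the image of this right inverse, so that $\mathcal E=\ker L\oplus\mathcal E_1$. This splitting respects the degree. By counting dimensions, $\ker L$ has dimension one in each degree $n\ge0$. The implicit function theorem shows that the zeros of $\F$ near $(0,C_0,D_0)$ are exactly the points
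\[
 (C,D)=(C_0,D_0)+h+\Psi(\epsilon,h)\qquad(h\in\ker L),
\]
where $\Psi$ is an analytic map into $\mathcal E_1$ defined for small $\epsilon$ and $h$.

Fix a small $\epsilon>0$ and a small $h$, and vary the components of $h$ of degree less than $m$. Undoing the scaling and integrating \eqref{eq:frame}, we get an analytic $m$-parameter family of cuspidal edges inducing $ds^2$, with mutually distinct pairs $(C,D)$. By the uniqueness in Lemma~\ref{lem:normal}, a congruence class gives only finitely many such pairs. When the component of $h$ of degree zero varies, $(C(o),D(o))$ moves on the conic \eqref{eq:conic}. So $D(o)=\kappa_c(0)/2$ is not constant. Thus each of these zeros of $\F$ with $\epsilon>0$ gives a flexible cuspidal edge.

Finally, if $(C,D)$ solves \eqref{eq:GC} and takes the value $(C_0,D_0)$ at $o$, then $(C^\epsilon,D^\epsilon)\to(C_0,D_0)$ in $\mathcal E$ as $\epsilon\to0$. Hence it is one of these zeros for small $\epsilon>0$.
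\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Proposition~\ref{prop:main} to the first fundamental form of $f$, with $(C_0,D_0)=(\kappa_t(0),\kappa_c(0)/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We give $u$ the degree $1$ and $v$ the degree $2$, and write $O_j$ for a series all of whose terms have degree at least $j$. Let $(C,D)$ be the solution of \eqref{eq:GC} associated with $f$, and set $d:=D(o)$ and $\alpha:=a_0/d$. Then $C=O_2$. Since $\beta_v=-k=O_1$, we have $\beta=-s_0u^2+O_3$. Hence \eqref{eq:GC} gives $A_v=-s_0d\,u^2+O_3$, and
\[
 k=AD-vC^2/\rho=d^2(\alpha u^4-s_0u^2v)+O_5 .
\]

Let $(\hat C,\hat D)$ be another solution with $\hat d:=\hat D(o)\ne0$. Since $b=K_*=0$, the relation \eqref{eq:conic} gives $\hat C(o)=0$. So $\hat C=eu+O_2$ for some $e\in\R$. The terms of degree $2$ in the second equation of \eqref{eq:GC} are
\[
 \frac{e^2-s_0d^2}{\hat d}\,u^2-ev+s_0\hat d\,u^2=0 .
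\]
Thus $e=0$ and $\hat d=\pm d$. After a reflection, we may assume that $\hat d=d$.

Suppose that $(X,Y):=(\hat C-C,\hat D-D)$ is not zero. Let $n$ be the largest integer such that $X=O_{n-1}$ and $Y=O_{n-2}$. Then $n\ge3$. By the first equation of \eqref{eq:GC}, the terms of $X$ and $Y$ of these degrees are $\phi_u$ and $\phi_v$, for a non-zero polynomial $\phi$ which is weighted homogeneous of degree $n$. Since $C$ and $\hat C$ are $O_2$, we have
\[
 \hat A-A=-(\alpha u^4-s_0u^2v)\phi_v+O_{n+3}.
\]
So the terms of degree $n$ in the second equation of \eqref{eq:GC} give
\[
 v\phi_{uu}=s_0u^2(v\phi_{vv}+2\phi_v)-\alpha u^4\phi_{vv}.
\]
Replacing $\phi(u,v)$ by $\phi(u,-v)$ changes only the sign of $\alpha$ in this equation, so we may assume that $\alpha<0$. Write $\phi=\sum_{j=0}^J\phi_ju^{n-2j}v^j$, normalized by $\phi_J=1$, and set $\phi_j:=0$ for all other $j$. The coefficient of $v^{j+1}$ gives
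\[
 (n-2j)(n-2j-1)\phi_j=(j+2)(j+3)\bigl(s_0\phi_{j+2}+|\alpha|\phi_{j+3}\bigr)
 \qquad(j\ge-1).
\]
Taking $j=J$, we see that $n-2J$ is $0$ or $1$, and hence $J\ge1$. For $0\le j<J$, the factor on the left is positive. By downward induction, $\phi_j\ge0$ for all $j$, and $\phi_j>0$ if $0\le j\le J$ and $J-j$ is even. In particular, $\phi_1$ or $\phi_2$ is positive. But $j=-1$ gives $s_0\phi_1+|\alpha|\phi_2=0$, a contradiction. So $(\hat C,\hat D)=(C,D)$, and $f$ is rigid.

The map $(u,v^2+u^4,v^3+u^6)$ is a cuspidal edge whose edge is $(u,u^4,u^6)$. Along the edge, $e_2=(0,1,0)+O(u^3)$ and $\nu$ is proportional to $(-6u^5,0,1)$. Hence $\kappa_\nu=30u^4+O(u^5)$, $\kappa_s=12u^2+O(u^3)$ and $\kappa_t=O(u^7)$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Here $k(u,0)\equiv0$, so every cuspidal edge with this metric has $\kappa_\nu\equiv0$. Along its edge, \eqref{eq:frame} is the Frenet system up to the signs of $e_2$ and $\nu$. Hence $\tilde\kappa\equiv|\kappa_s|$ is necessary. If this holds, the germs with edge $\sigma$ correspond bijectively to the solutions of \eqref{eq:GC} with $C(u,0)=\tau(u)$. By \eqref{eq:conic}, such a solution satisfies
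\[
 -\kappa_s(0)D_0^2=K_*+\tau(0)^2 .
\]
This equation has two non-zero roots $D_0$ if the stated inequality holds, and none otherwise.

Fix one of these roots, set $C_0:=\tau(0)$, and use the notation in the proof of Proposition~\ref{prop:main}. Let $\mathcal E_0\subset\mathcal E$ be the closed subspace defined by $X(u,0)=0$. Since $b\ne0$, the right inverse \eqref{eq:inv} takes values in $\mathcal E_0$. A homogeneous element of $\mathcal E_0\cap\ker L$ has the form $(\phi_u,\phi_v)$ with $\phi(u,0)=0$ and $P\phi=0$. Then $z:=v\phi$ solves $q(\partial_u,\partial_v)z=0$ with zero Cauchy data on the $u$-axis, so $\phi=0$. Therefore $L:\mathcal E_0\to\mathcal E'$ is an isomorphism.

Consequently, for small $\epsilon$, the equation $\F(\epsilon,\tau^\epsilon+X,D_0+Y)=0$ has a unique small solution $(X,Y)\in\mathcal E_0$. After scaling, any solution of \eqref{eq:GC} with $C(u,0)=\tau$ and $D(o)=D_0$ lies in this range of uniqueness. So each of the two roots gives exactly one germ.

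(2) Let $g$ and $\hat g$ be two such germs. In this part, $\kappa_\nu,\kappa_t,\kappa_c$ refer to $g$. Since $\kappa_\nu^2=\tilde\kappa^2-\kappa_s^2$ and $\kappa_\nu\kappa_c=2k(u,0)$, we have $(\hat\kappa_\nu,\hat\kappa_c)=\pm(\kappa_\nu,\kappa_c)$. Set $\theta:=\arctan(\kappa_\nu/\kappa_s)$. Then $\theta'(0)\ne0$, and \eqref{eq:frame} gives $\kappa_t=\tau-\theta'$ and $\hat\kappa_t=\tau\mp\theta'$. By \eqref{eq:conic}, $\kappa_t(0)^2=\hat\kappa_t(0)^2$. Since $\tau(0)\ne0$, only the upper sign is possible.

So $g$ and $\hat g$ have the same frame and the same $(C,D)$ along the $u$-axis. Where $A\ne0$, the system \eqref{eq:GC} can be solved for $C_v$ and $D_v$. Uniqueness in the Cauchy problem near $(u,0)$ with $u\neq0$, together with analytic continuation, gives $g=\hat g$.
\end{proof}

\section{Realization of parabolic intrinsic cuspidal edges into $\R^3$}\label{sec:realize}

Let $ds^2$ be a real analytic Kossowski metric with an $A_2$ point at $o$. The functions $\kappa_s:=-\beta(u,0)$ and $\kappa_\Pi:=2k(u,0)$ are defined by the metric alone. The point $o$ is called \emph{parabolic} if $\kappa_\Pi(0)=0$. At a non-parabolic point, $ds^2$ is induced by a cuspidal edge \cite{K,NUY}.

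At a parabolic point, Honda, Naokawa, Umehara and Yamada \cite[Theorem A]{HNUY} realized $ds^2$ by a frontal with $\kappa_\nu(0)\ne0$. That frontal is never a cuspidal edge. For instance, it is a cuspidal cross cap if $\kappa_\Pi'(0)\ne0$. For bounded $K$, it is known that the signs of $K$ and $\kappa_s$ on a cuspidal edge are related \cite[Theorem 3.1]{SUY}. The next theorem shows that such a sign condition is the only obstruction in the two main classes of parabolic points.

\begin{theorem}\label{thm:real}
Let $o$ be a parabolic $A_2$ point of $ds^2$ with $(\kappa_s(0),K_*)\ne(0,0)$. Suppose that $\kappa_\Pi'(0)\ne0$ or $\kappa_\Pi\equiv0$. Then $ds^2$ is induced by a germ in $\Cusp$ if and only if
\[
 \kappa_s(0)<0\qquad\text{or}\qquad K_*<0 .
\]
In this case, it is induced by a flexible one.
\end{theorem}

\begin{proof}
Since $(b,K_*)\ne(0,0)$, the equation $K_*=bD_0^2-C_0^2$ has a real solution with $D_0\ne0$ if and only if $b>0$ or $K_*<0$. By \eqref{eq:conic}, the condition is necessary.

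Conversely, take such a solution. Then $(b,c)\ne(0,0)$. If $\kappa_\Pi\equiv0$, case (2) of Proposition~\ref{prop:main} applies. Otherwise $a\ne0$. If $c=0$, the equation in \eqref{eq:E} reads $b^3=0$, so it fails. If $c\ne0$, replacing $C_0$ by $-C_0$ changes the sign of its non-zero left-hand side and preserves its right-hand side. So it fails for at least one choice of sign, and case (1) of Proposition~\ref{prop:main} applies.
\end{proof}

In particular, a cuspidal edge with an exceptional zero of $\kappa_\nu$ and with $(\kappa_s(0),\kappa_t(0))\ne(0,0)$ is isometric to a flexible one. So it is not rigid.

\section*{Appendix}

We prove the estimate used in Proposition~\ref{prop:G}. Polynomials here have complex coefficients.

\begin{lemma*}
Suppose that $a\ne0$ and that \eqref{eq:E} fails. Then there are a weight $N$ and a real point $x_0\in\R^2\setminus\{o\}$ such that
\[
 \|\phi\|\lesssim n^{-2}\|P\phi\|
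\]
for all large $n$ and all homogeneous $\phi$ of degree $n$ with $\phi(x_0)=0$.
\end{lemma*}

\begin{proof}
Let $N$ be a weight and $x_0\in\C^2\setminus\{o\}$. We call $N$ \emph{coercive with base point} $x_0$ if there is no sequence of homogeneous polynomials $\phi_n$, of degrees $n$ tending to infinity, such that
\[
 \|\phi_n\|=1,\qquad \|P\phi_n\|=o(n^2),\qquad \phi_n(x_0)=o\bigl(N(x_0)^n\bigr).
\]
In that case, for large $n$,
\begin{equation}\tag{A.1}\label{eq:coer}
 \|\phi\|\lesssim n^{-2}\|P\phi\|+|\phi(x_0)|/N(x_0)^n .
\end{equation}
It is enough to find a coercive weight with a real base point.

\medskip\noindent
\emph{Step 1. A local principle.}
The idea, as in Zerner's theorem \cite{Z}, is that only characteristic boundary points matter. The principal symbol of $P$ is
\[
 p=au\eta^2+v\,q(\xi,\eta).
\]
It is a non-zero quadratic form in $(\xi,\eta)$ whenever $(u,v)\ne o$.

Take a chart $x(t)=x_1+tx_2$ of the projective line, where $x_1,x_2$ is a basis of $\C^2$, and regard homogeneous functions as functions of $t$. Let $p(t,\lambda)$ be the value of the symbol at $x(t)$ on the covector which takes the values $1$ on $x(t)$ and $\lambda$ on $x_2$. It is a non-zero polynomial in $\lambda$ of degree at most two. By Euler's identity, $n^{-2}P$ acts in degree $n$ as $p(t,n^{-1}d/dt)$, up to an operator in $n^{-1}d/dt$ whose coefficients are $O(1/n)$.

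For a real function $W(t)$, write $W':=2\,\partial W/\partial t$. We call $t_*$ a \emph{regular point} of $W$ if $W$ is $C^1$ near $t_*$ and $p(t_*,W'(t_*))\ne0$. We call $t_*$ a \emph{vertex} of $W$ if the following hold:
\begin{itemize}
\item Near $t_*$, we have $W=V+\epsilon|w-w(t_*)|$, where $V$ is $C^1$, $\epsilon>0$, and $w$ is a local holomorphic coordinate.
\item The closed disc $\Delta$ with center $V'(t_*)$ and radius $\varrho:=\epsilon|dw/dt(t_*)|$ contains at most one root of $p(t_*,\cdot)$, counted with multiplicity, and has no root on its boundary.
\end{itemize}

\smallskip\noindent
\textbf{Claim.} \emph{Let $t_*$ be a regular point or a vertex of $W$. Suppose that $|\phi_n|\le e^{nW}$ and $|P\phi_n|\le o(n^2)e^{nW}$ near $t_*$, with equality in the first inequality at points $t_n\to t_*$. Then $t_*$ is a vertex whose disc contains a root, and $\phi_n(t_*)e^{-nW(t_*)}$ does not tend to zero.}

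\smallskip
Since $W$ is Lipschitz, the functions
\[
 F_n(\zeta):=\phi_n(t_n+\zeta/n)/\phi_n(t_n)
\]
are locally uniformly bounded. A subsequence converges to an entire function $F$ with $F(0)=1$ and $p(t_*,d/d\zeta)F=0$.

Suppose that $t_*$ is regular, or that it is a vertex and $n|t_n-t_*|\to\infty$ along a subsequence. We may assume that $W'(t_n)\to\lambda$. The limit $\lambda$ is not a root, being $W'(t_*)$ or a point of $\partial\Delta$. Then $|F(\zeta)|\le|e^{\lambda\zeta}|$, so $F=e^{\lambda\zeta}$ by Liouville's theorem. This contradicts the equation for $F$.

Hence $t_*$ is a vertex, and we may assume that $n(t_*-t_n)\to\zeta_0$. Then
\[
 |F(\zeta)|\le\exp\bigl(\Re(V'(t_*)\zeta)+\varrho|\zeta|\bigr).
\]
By Cauchy's estimate, the derivatives of $F$ satisfy the same bound up to a constant. So every exponent occurring in the exponential polynomial $F$ lies in $\Delta$. Thus $F=e^{\lambda\zeta}$, where $\lambda$ is the root in $\Delta$. Since $F(\zeta_0)\ne0$ and $n(W(t_n)-W(t_*))$ is bounded, the claim follows.

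\medskip\noindent
\emph{Step 2. A first coercive weight.}
We call a root $r$ of $Q$ \emph{good} if $q(r)-sQ'(r)\ne0$ for all $s\in[0,1]$. Thus multiple roots are good, and a simple root $r_i$ is good if and only if $\mu_i\notin[0,1]$.

Let $r$ be good, and use the coordinates $u$ and $y:=ru+v$, with dual coordinates again denoted by $\xi,\eta$. Since $rq(r)=a$, we have
\[
 p=\eta\bigl(q(r)y\eta-rq'(r)u\xi\bigr)+q'(r)y\xi\eta+(y-ru)\xi^2 .
\]
Set $N_0:=|u|+M|y|$ with $M\ge1$. At a point where $N_0=1$, the gradient or the disc of $\log N_0$ corresponds to the covectors $(\xi,\eta)=(\theta_1,M\theta_2)$ with
\[
 |\theta_j|\le1,\qquad \theta_1u=|u|,\qquad \theta_2y=|y| .
\]
For these covectors, since $Q'=q+rq'$,
\[
 p=M\theta_2\bigl(q(r)-|u|\,Q'(r)\bigr)+O(1)\qquad(M\to\infty).
\]
So, for large $M$, we have $p\ne0$ whenever $|\theta_2|=1$. Hence all points with $uy\ne0$ are regular, and $u=0$ is a vertex whose disc contains no root. At $y=0$, the symbol has degree at most one in $\eta$, so this point is also a vertex. Applying the claim at points where $\|\phi_n\|$ is attained, we see that $N_0$ is coercive with base point on the line $ru+v=0$.

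If $Q$ has a real good root, the proof is complete. Otherwise all roots are simple, and $\mu_i\in(0,1]$ for each real root. By Lemma~\ref{lem:alg}, there are then one real root $r_1$ and two non-real roots $r_2$ and $r_3=\bar r_2$. If $\mu_2$ were real, the non-zero number $\mu_2=\mu_3=(1-\mu_1)/2$ would be positive, again contrary to Lemma~\ref{lem:alg}. So
\[
 \vartheta:=1-\mu_2\notin\R .
\]
In particular, $r_2$ is good. From now on we use the chart $(u,v)=(t,1)$, and $N_0$ denotes the weight obtained from $r_2$. Its base point is $t_2:=-1/r_2$.

\medskip\noindent
\emph{Step 3. Moving the base point.}
Let $N$ be coercive with base point $t'$. Let $\Omega$ be a compact domain containing $t'$, and let $W$ be a Lipschitz function on $\Omega$ such that
\begin{itemize}
\item $W(t')<\log N(t')$, and $W>\log N$ on $\partial\Omega$,
\item all interior points of $\Omega$ are regular for $W$, except for one vertex $t''$.
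\end{itemize}
Define the weight $\tilde N$ by $\tilde N:=\min(N,e^W)$ on $\Omega$ and $\tilde N:=N$ elsewhere. We assert that $\tilde N$ is coercive with base point $t''$.

Suppose that $\phi_n$ is a sequence violating this. Since $\tilde N\le N$, we have $\|P\phi_n\|_N=o(n^2)$. Since $\tilde N(t')<N(t')$, we also have $\phi_n(t')=o(N(t')^n)$. So \eqref{eq:coer} gives $\|\phi_n\|_N\to0$. Therefore, for large $n$, the norm $\|\phi_n\|_{\tilde N}=1$ is attained at a point of $\Omega$ where $e^W<N$. These points accumulate in the interior of $\Omega$. As $\tilde N\le e^W$ on $\Omega$, the claim applies to $W$. It contradicts $\phi_n(t'')=o(\tilde N(t'')^n)$.

\medskip\noindent
\emph{Step 4. An arc leading to the real axis.}
Consider the double covering $t=-q(r)/a$, and set $r^*:=2c-r$. The lines $\Re r=c$ and $\Im r=0$ divide the $r$-plane into four open quadrants. Each is mapped biholomorphically onto the upper or the lower half $t$-plane. We identify the quadrant $\mathcal Q$ containing $r_2$ with its image, so that $r_2$ corresponds to $t_2$. Then
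\[
 p(t,\lambda)=\bigl((1+tr)\lambda-r\bigr)\bigl((1+tr^*)\lambda-r^*\bigr),
 \qquad 1+tr=-Q(r)/a .
\]
The roots are $\lambda_+:=-ar^*/Q(r^*)$ and $\lambda_-:=-ar/Q(r)$. The first is holomorphic on $\mathcal Q$. The second has a pole at $t_2$, where $\lambda_+$ is the only root. Set
\[
 \omega:=(\lambda_--\lambda_+)\,dt
 =\Bigl(\frac{r}{Q(r)}-\frac{r^*}{Q(r^*)}\Bigr)q'(r)\,dr
 =\frac{-4a(r-c)^2}{Q(r)Q(r^*)}\,dr .
\]
On the closure of $\mathcal Q$ in the Riemann sphere, $\omega$ has a simple pole at $r_2$ with residue $\vartheta$. It has at most one other pole. That pole is simple, lies on the boundary, and has real residue. The form $\omega$ can vanish only at the corners $c$ and $\infty$. Hence
\[
 w:=\exp\Bigl(\vartheta^{-1}\int\omega\Bigr)
\]
is single-valued and holomorphic on $\mathcal Q$, and is a local coordinate at $t_2$. It is bounded outside any neighborhood of the boundary pole. Fix a small coordinate disc $\Omega_1=\{|w|\le3\rho_1\}$ around $t_2$.

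Since $\vartheta\notin\R$, we can choose $\gamma\in\C$ such that
\[
 \Re\gamma=-2,\qquad \Im\gamma\ne0,\qquad \Re(\gamma/\vartheta)>0 .
\]
Consider the curves $r(s)$ with $\omega(\dot r)=\gamma$ which start on the circle $|w|=\rho_1$ in $\Omega_1$. Along them, $\log|w|$ increases linearly in $s$. So they are injective and mutually disjoint in $\mathcal Q$.

If such a curve stayed in $\mathcal Q$ for all $s\ge0$, it would converge to the boundary pole. Near that pole, $\Im\int\omega$ is bounded in $\mathcal Q$, because the residue is real. But it changes at the rate $\Im\gamma\neq0$ along the curve. So each curve reaches the boundary in finite time. It cannot reach a pole of $\omega$, which is a zero of the vector field $\gamma/\omega$. Only finitely many of the curves reach a corner, because the preimage of a ray under a local primitive of $\omega$ consists of finitely many arcs.

We thus get an arc which runs, in some time $T$, from a point $t'$ with $|w(t')|=\rho_1$ to a real point $t_0$. The roots $\lambda_\pm$ are holomorphic and distinct near this arc. The function
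\[
 \zeta:=-\gamma^{-1}\int_{t_0}\omega
\]
maps a neighborhood of the arc biholomorphically onto a neighborhood of $[0,T]$, with $\zeta(t')=T$. We choose $\delta>0$ so small that
\[
 \Omega_2:=\{-\delta\le\Re\zeta\le T+\delta,\ |\Im\zeta|\le\delta\}
\]
is contained in this neighborhood, and its part $\Re\zeta\ge T$ lies in the disc $|w|\le2\rho_1$ of $\Omega_1$.

\medskip\noindent
\emph{Step 5. Two further weights.}
Let $S$ be a primitive of $\lambda_+dt$ on $\Omega_1$. We continue it from $t'$ to $\Omega_2$. If $g$ is $C^1$ near a point, then this point is regular for $\Re S+g$ if and only if $dg\ne0$ and $dg\ne\Re\omega$ there. At $t_2$, only the first condition is required.

Choose $\epsilon>0$ with $3\rho_1\epsilon<\min(|\Im\vartheta|,\delta/2)$. On $\Omega_1$, set
\[
 W_1:=\Re S+c_1+g_1,\qquad g_1:=\epsilon|w-w(t')|+\chi(|w|),
\]
where $\chi$ is smooth, non-decreasing and zero on $[0,2\rho_1]$. We first choose the constant $c_1$ so that $W_1<\log N_0$ for $|w|\le2\rho_1$. We then choose $\chi$ so that $W_1>\log N_0$ on $\partial\Omega_1$.

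We have $dg_1\ne0$ away from $t'$. This is clear for $|w|<2\rho_1$, and for $|w|>\rho_1$ the radial derivative is positive. The derivative of $g_1$ with respect to $\arg w$ has modulus at most $3\rho_1\epsilon$, while the corresponding component of $\Re\omega=\Re(\vartheta\,dw/w)$ is $-\Im\vartheta$. So $dg_1\ne\Re\omega$. At $t'$, the disc has center $\lambda_+$ and radius
\[
 \epsilon\,|dw/dt|<|\vartheta|\,|dw/dt|/\rho_1=|\lambda_--\lambda_+| ,
\]
so $t'$ is a vertex. By Step 3, we get a coercive weight $N_1$ with base point $t'$. It satisfies $\log N_1=W_1$ for $|w|\le2\rho_1$.

On $\Omega_2$, set
\[
 W_2:=\Re S+c_1+g_2-T-\delta/2,\qquad g_2:=|\zeta|+M_1(|\zeta|-\Re\zeta),
\]
where $M_1>0$. For $\zeta\ne0$, the derivative $2\,\partial g_2/\partial\zeta$ lies on the circle with center $-M_1$ and radius $M_1+1$. The two roots correspond to the values $0$ and $-\gamma$ of this derivative. The first is inside the circle. The second is outside, since $\Re(-\gamma)=2$. Hence $t_0$ is a vertex of $W_2$, and all other points are regular.

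We have $W_2(t')=\log N_1(t')-\delta/2$. On the side $\Re\zeta=T+\delta$,
\[
 W_2\ge\Re S+c_1+\delta/2>\Re S+c_1+3\rho_1\epsilon\ge\log N_1 .
\]
On the other three sides, $|\zeta|-\Re\zeta$ has a positive lower bound, so $W_2>\log N_1$ there if $M_1$ is large. Step 3 now gives a coercive weight with the real base point $x_0=(t_0,1)$.
\end{proof}

\end{document}
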